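\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nop}{\mathbf{N}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

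\begin{document}

\title{Stability of H\"older's inequality on subspaces\\ of noncommutative $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the finite dimensional subspaces of noncommutative $L^p$ spaces, $1<p<\infty$, $p\ne2$, on which H\"older's inequality is almost an equality at all matrix levels. Equivalently, a finite rank projection whose completely bounded norm is close to one is close, after a matrix enlargement of the algebra, to a completely contractive projection onto a sum of rectangular Schatten classes. The estimate depends neither on the rank nor on the algebra. Consequently, only injective von Neumann algebras have $L^p$ spaces with almost completely monotone bases.
\end{abstract}

\section{Introduction}

\subsection{The Pythagorean theorem and projections}

Every closed subspace $X$ of a Hilbert space carries a projection $P$ such that
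\[
\|Pf\|^2+\|f-Pf\|^2=\|f\|^2 .
\]
Behind this lies the linearity of the equality case in the Cauchy--Schwarz inequality: the functionals that norm the vectors of $X$ form a linear space, and its annihilator is the kernel of $P$.

In $L^p$, a vector $x$ is normed by a multiple of
\[
\Nop_p(x)=x|x|^{p-2}.
\]
The set $\Nop_p(X)$ is linear precisely when $X$ is the range of a contractive projection. For $p\ne2$ this is a strong restriction. By Ando's theorem~\cite{Ando}, such a projection is a weighted conditional expectation.

Hedenmalm, Stolyarov, Vasyunin, and Zatitskiy~\cite{HSVZ} found sharp remainder terms in H\"older's inequality, which control the near optimizers for one function. They noted that the constants decay exponentially if the inequality is iterated over several functions, and they asked what can be said in the Schatten classes. We study the near optimizers for a whole subspace at once, in an arbitrary noncommutative $L^p$ space, and obtain a stability theorem in which nothing deteriorates with the dimension.

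\subsection{Background on noncommutative $L^p$ spaces}

Let $\M$ be a von Neumann algebra and let $L^p=L^p(\M)$ be its Haagerup space, see~\cite{PX}. The Schatten class $S^p$ corresponds to $\M=B(\ell^2)$. We always assume $1<p<\infty$ and $\frac1p+\frac1q=1$, and write $\ip xy=\tr(xy^*)$. Finite rectangular matrices over $L^p$ are normed as elements of $L^p(\Mat_n(\M))$. Linear maps act on matrices entrywise. The completely bounded norm $\|P\|_{\cb}$ is the best constant in $\|Px\|_p\le C\|x\|_p$ over matrices $x$ of all sizes.

Here is the basic example of a completely contractive projection. Take unit vectors $a_1,\dots,a_n\in L^p$. Let $z=z_1\oplus\dots\oplus z_n$ run through the block diagonal scalar $k\times l$ matrices with blocks of prescribed sizes $k_\beta\times l_\beta$. The map
\[
\iota(z)=(z_1\otimes a_1)\oplus\dots\oplus(z_n\otimes a_n)
\]
is a complete isometry on the $\ell^p$ sum of the rectangular Schatten classes $S^p_{k_\beta,l_\beta}$. It has a left inverse $\pi$, which applies $\ip{\cdot}{\Nop_p(a_\beta)}$ to the entries of the $\beta$th diagonal block and deletes the other blocks. The map $\pi$ is completely contractive, because its adjoint is the analogous complete isometry into $L^q$.

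\begin{defn}\label{standard}
A \emph{standard projection} on $L^p(\Mat_\nu(\M))$ is a map
\[
E(y)=V\,\iota\pi(V^*yW^*)\,W,
\]
where $V\in\Mat_{\nu,k}(\M)$ and $W\in\Mat_{l,\nu}(\M)$ satisfy $V^*V=1$ and $WW^*=1$. We also allow $E=0$.
\end{defn}

The adjoint $E^*$ is the standard projection on $L^q$ built from the vectors $\Nop_p(a_\beta)$. At each matrix level, $\Nop_p$ maps the range of $E$ onto the range of $E^*$.

\subsection{Stability on subspaces}

We identify $L^p(\M)$ with the upper left corner of $L^p(\Mat_\nu(\M))$ and extend maps on $L^p(\M)$ by zero on the other entries. The following is the main result of the paper.

\begin{thm}\label{main}
Let $p\ne2$ and $\delta>0$. There exists $\eps=\eps(p,\delta)>0$ with the following property. For every von Neumann algebra $\M$ and every finite rank projection $P$ on $L^p(\M)$ with $\|P\|_{\cb}\le1+\eps$, there exist $\nu$ and a standard projection $E$ on $L^p(\Mat_\nu(\M))$ such that
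\[
\|P-E\|_{\cb}\le\delta .
\]
\end{thm}

No positivity of $P$ is assumed, and nothing is assumed at any other exponent. In terms of H\"older's inequality, the theorem reads as follows.

\begin{cor}\label{holder}
Let $p\ne2$, $0<\delta<1$, and $\eps=\eps(p,\delta)$. Let $X\subset L^p$ and $Y\subset L^q$ have the same finite dimension. Suppose that for each matrix $x$ over $X$ there is a matrix $y\ne0$ over $Y$ with
\[
\|x\|_p\|y\|_q\le(1+\eps)|\ip xy| .
\]
Then there is a standard projection $E$ such that $\|x-Ex\|_p\le\delta\|x\|_p$ and $\|y-E^*y\|_q\le\delta\|y\|_q$ for all matrices $x$ over $X$ and $y$ over $Y$. Moreover, $X$ is completely $(1-\delta)^{-1}$-isomorphic to an $\ell^p$ sum of rectangular Schatten classes.
\end{cor}

Uniformity in the rank also yields an infinite dimensional statement.

\begin{cor}\label{injective}
For $p\ne2$ there exists $\eps_p>0$ with the following property. If a net of finite rank projections on $L^p(\M)$ with completely bounded norms at most $1+\eps_p$ converges strongly to the identity, then $\M$ is injective.
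\end{cor}

For the hyperfinite $\mathrm{II}_1$ factor, conditional expectations give such a net with constant one. The $L^p$ space of a free group factor has the completely contractive approximation property and a completely bounded Schauder basis~\cite{JR}. By Corollary~\ref{injective}, the completely bounded constant of every basis of that space exceeds $1+\eps_p$.

\begin{rem}
(a) Arazy and Friedman~\cite{AF} classified the contractive projections on $S^p$. Le Merdy, Ricard, and Roydor~\cite{LRR} showed that the ranges of the completely contractive ones have the form in Definition~\ref{standard}, with infinite sums and blocks allowed. For other algebras, see Arhancet and Raynaud~\cite{AR} and Arhancet~\cite{Arh}. The latter paper describes finite rank $2$-contractive projections on tracial $L^p$ spaces. All these results require the norm to be exactly one.

\noindent(b) For the almost isometric theory of commutative $L^p$ spaces, see Zippin~\cite{Zippin} and Alspach~\cite{Alspach}. The closest noncommutative result we know is Kitaev's dimension free theorem~\cite{Kitaev} on almost idempotent unital completely positive maps, which concerns $p=\infty$. We borrow from it the plan of alternating extension with error reduction. Its main tool, an approximate product on the range, is not available here. Corollary~\ref{injective} should be compared with the theorem of Junge, Ruan, and Xu~\cite{JRX} that $\M$ is hyperfinite if $L^p(\M)$ is locally approximated by completely \emph{isometric} copies of finite dimensional $L^p$ spaces.

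\noindent(c) The enlargement cannot be avoided in general. Let $f_0,\dots,f_n$ be the orthogonal projections of the standard basis of $\C^{n+1}$ onto the hyperplane $\sum t_j=0$, and define $u\colon\ell^p_{n+1}\to S^p_n$ by $u(t)=\sum t_jf_jf_j^*$. The maps $u$ and $u^*$ are completely contractive for all exponents, and $\|u^*u-1\|_{\cb}=O(1/n)$. So $u(u^*u)^{-1}u^*$ is a projection of completely bounded norm $1+O(1/n)$. Rows and columns over $\ell^p$ have equal norms. Hence, by~\cite{LRR}, a nearby completely contractive projection on $S^p_n$ would have $n+1$ disjoint one dimensional blocks, which is impossible.

\noindent(d) The proof uses ultraproducts and gives no explicit value of $\eps$. It does not cover projections of infinite rank, or the hypothesis $\|P\|\le1+\eps$ without matrices.
\end{rem}

\subsection{Atoms}

By duality, we may assume $p>2$ until the end of the proof of Theorem~\ref{main}. Let $X$ be the range of $P$. We look for vectors in $X$ that can play the role of the $a_\beta$.

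\begin{defn}
A unit vector $a\in X$ is an \emph{$\eta$-atom} if for every contraction $v\in\M$
\[
\dist_{L^{p/2}}\big(a^*P(va),\C a^*a\big)\le\eta,\qquad
\dist_{L^{p/2}}\big(P(av)a^*,\C aa^*\big)\le\eta .
\]
Two atoms $a,a'$ are \emph{linked} if, possibly after interchanging them, there is a unit vector $y\in X$ with $\big\||y^*|-|a^*|\big\|_p\le\frac1{10}$ and $\big\||y|-|a'|\big\|_p\le\frac1{10}$.
\end{defn}

The theorem rests on two propositions. The first assembles any number of atoms into a standard projection. The second produces new atoms.

\begin{prop}\label{model}
There is a function $\omega$, depending only on $p$, with $\omega(\eta)\to0$ as $\eta\to0$, such that the following holds. Let $\|P\|_{\cb}\le1+\eta$, and let $a_1,\dots,a_n$ be pairwise unlinked $\eta$-atoms. Then there is a standard projection $E$ on some $L^p(\Mat_\nu(\M))$, with range $Z$, such that
\begin{enumerate}
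\item[\rm1)] $\|PE-E\|_{\cb}+\|EP-E\|_{\cb}\le\omega(\eta)$\textup;
\item[\rm2)] $\dim Z\ge n$ and $\dist(a_\beta,Z)\le\omega(\eta)$ for all $\beta$\textup;
\item[\rm3)] $P(vz)$ and $P(zv)$ are within $\omega(\eta)$ of $Z$ for all unit vectors $z\in Z$ and contractions $v\in\Mat_\nu(\M)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{atoms}
There is $\kappa=\kappa(p)>0$ such that for every $\eta>0$ the following holds whenever $\|P\|_{\cb}-1$ is sufficiently small in terms of $p$ and $\eta$. Let $x\in X$ be a unit vector and let $\psi$ be a normal state with
\begin{equation}\label{hyper}
\|P(vx)\|_p\le5\,\psi(v^*v)^{1/2}+\kappa\qquad\text{for all contractions }v\in\M .
\end{equation}
Then, for some contraction $v$, the vector $P(vx)$ has norm at least $\kappa$ and is a multiple of an $\eta$-atom.
\end{prop}

\paragraph{Organization of the paper.} Section~\ref{s2} collects basic properties of almost contractive projections. In Section~\ref{s3}, we attach a Hilbert space to each atom. Propositions~\ref{model} and~\ref{atoms} are proved in Sections~\ref{s4} and~\ref{s5}. The theorem and its corollaries are derived in Section~\ref{s6}.

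\section{Basic properties of almost contractive projections}\label{s2}

\subsection{Conventions and standard facts}

In all approximate statements, $\|P\|_{\cb}\le1+\eta$ and ``atom'' means ``$\eta$-atom''. An element is \emph{bounded} if its norm is at most a fixed constant. The symbol $o(1)$ stands for a quantity that tends to zero with $\eta$ at a rate depending only on $p$ and on these constants. In particular, it is uniform in $\M$, in $P$, in the sizes of matrices, and in the number of atoms. We write $x\approx y$ if $\|x-y\|=o(1)$ in the space $L^s$ to which both sides belong. The left and right supports of $x$ are $s_l(x)$ and $s_r(x)$. Passing to the projection $x\mapsto P(x^*)^*$ interchanges left and right, so every statement has a mirror version.

We use the following standard facts. A general reference is~\cite{PX}.

\begin{itemize}
\item The spaces $L^s$, $1<s<\infty$, are uniformly convex and uniformly smooth, with moduli depending only on $s$. This gives the stability of H\"older's inequality for one vector (see~\cite{Carlen} for explicit remainders):
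\begin{equation}\label{one}
\|x\|_p,\|y\|_q\le1+o(1),\quad \ip xy\approx1\quad\Longrightarrow\quad y\approx\Nop_p(x),\quad x\approx\Nop_q(y).
\end{equation}
\item For positive $g,h\in L^s$, $s\ge1$, the generalized Powers--St\o rmer inequality holds~\cite{Kosaki}:
\begin{equation}\label{PS}
\|g-h\|_s^s\le\|g^s-h^s\|_1 .
\end{equation}
\item For $a\in L^p$, $\zeta\in L^2$, and $v\in\M$, the three lines theorem gives
\begin{equation}\label{lines}
\big\|\zeta|a|^{\frac p2-1}\big\|_q\le\|\zeta\|_2^{\frac2p}\big\|\zeta|a|^{\frac p2}\big\|_1^{1-\frac2p},\qquad
\|va\|_p\le\|v\|^{1-\frac2p}\big\|va|a|^{\frac p2-1}\big\|_2^{\frac2p}.
\end{equation}
\item A column $x=(x_i)$ satisfies $\|x\|_p^2\le\sum\|x_i\|_p^2$. If the columns of a matrix $x$ are divided into groups $x^{(j)}$, then
\begin{equation}\label{groups}
\sum\nolimits_j\|x^{(j)}\|_p^p\le\|x\|_p^p .
\end{equation}
\item The upper triangular and strictly upper triangular truncations of matrices over $L^s$, $1<s<\infty$, are bounded by a constant depending only on $s$.
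\item (Raynaud~\cite{Raynaud}.) Let $\M_n$ be von Neumann algebras and let $\mathcal U$ be a free ultrafilter. There is a von Neumann algebra $\M_{\mathcal U}$, containing the $C^*$-ultraproduct $\mathcal A$ of the $\M_n$ as a weak$^*$ dense subalgebra, such that $L^s(\M_{\mathcal U})$ is the ultraproduct of the spaces $L^s(\M_n)$ for every $s<\infty$. The identification respects adjoints, products, powers, the functional $\tr$, and the action of $\mathcal A$. By Kaplansky's theorem, (selfadjoint) contractions in $\M_{\mathcal U}$ are strong$^*$ limits of (selfadjoint) contractions in $\mathcal A$.
\end{itemize}

\subsection{The contractive case}

An ultraproduct of projections $P_n$ with $\|P_n\|_{\cb}\to1$ satisfies the hypothesis of the next lemma, in which the rank may be infinite. Detecting left multipliers on columns of length two is an idea of Blecher, Effros, and Zarikian~\cite{BEZ}.

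\begin{lem}\label{exact}
Let $P$ be a projection on $L^p(\M)$, with range $X$, that is contractive on columns of length two. Consider the von Neumann algebra
\[
\LL=\{v\in\M\mid vX\subset X,\ v^*X\subset X\}
\]
and the functionals $\phi_x(v)=\ip{vx}{\Nop_p(x)}=\tr(v|x^*|^p)$, $x\in X$.
\begin{enumerate}
\item[\rm1)] For each $v\in\M$ there is $\tilde v\in\LL$ such that $\|\tilde v\|\le2\|v\|$ and $P(vx)=\tilde vx$ for all $x\in X$. If $v$ is a selfadjoint contraction, so is $\tilde v$.
\item[\rm2)] A contractive projection whose range is invariant under $\LL$ commutes with $\LL$. In particular, $P$ does.
\item[\rm3)] $\phi_x(evf)=\phi_x(e\tilde vf)$ for $x\in X$, $v\in\M$, and $e,f\in\LL$.
\item[\rm4)] $s_l(x)\in\LL$ for $x\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
Norming functionals are unique, so $P^*\Nop_p(z)=\Nop_p(z)$ for every column $z=(x,y)$ over $X$.

1) It suffices to treat a selfadjoint contraction $v$. Put $Tx=P(vx)$ for $x\in X$. Then
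\[
\ip{(Tx,0)}{\Nop_p(z)}=\ip{(v\oplus0)z}{\Nop_p(z)}=\tr\big((v\oplus0)|z^*|^p\big)\in\mathbb R .
\]
An operator with real numerical range generates a group of isometries, so $(x,y)\mapsto(U_tx,y)$ is isometric, where $U_t=e^{itT}$. Taking $y=0$ and $y=x$, we obtain
\[
\big\||U_tx|^2\big\|_{p/2}=\big\||x|^2\big\|_{p/2}=\tfrac12\big\||U_tx|^2+|x|^2\big\|_{p/2}.
\]
Strict convexity of $L^{p/2}$ gives $|U_tx|=|x|$. By polarization, $(U_tx)^*U_ty=x^*y$.

Let $\frac1p+\frac1r=\frac12$. The rule $xb\mapsto(U_tx)b$, where $x\in X$ and $b\in L^r$, now defines a strongly continuous unitary group on the closed span of $XL^r$ in $L^2$. Extend it by the identity on the orthogonal complement. The group commutes with the right action of $\M$, so its selfadjoint generator $\tilde v$ is affiliated with $\M$. The vectors $\tilde v^k(xb)=(T^kx)b$ stay bounded as $k\to\infty$. Therefore $\|\tilde v\|\le1$, and $\tilde vx=Tx$.

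2) In a smooth space, a subspace is the range of at most one contractive projection. Hence the projection is unchanged by conjugation with the unitaries of $\LL$.

3) We have $\phi_x(evf)=\ip{P(evfx)}{\Nop_p(x)}$ and $P(evfx)=e\tilde vfx$.

4) Let $v=2s_l(x)-1$. The selfadjoint contraction $\tilde v$ fixes $x$, so $\tilde v\ge v$. By~3), $\phi_y(\tilde v-v)=0$ for every $y\in X$. Thus $vy=\tilde vy\in X$.
\end{proof}

\subsection{The almost contractive case}

\begin{lem}\label{local}
Let $v$ be a contractive matrix over $\M$, and let $x,x'$ be bounded matrices over $X$ such that $vx$ and $v^*x'$ are defined. There is a contraction $\tilde v$ with
\[
\tilde vx\approx P(vx),\qquad\tilde v^*x'\approx P(v^*x').
\]
If, moreover, $b$ is a contraction and $P(xb)\approx xb$, then
\begin{equation}\label{commute}
P(vxb)\approx P(vx)b .
\end{equation}
\end{lem}

Here $\tilde v$ is allowed to depend on $x$ and $x'$.

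\begin{proof}
First let $v$ be selfadjoint. We claim that $\tilde vx\approx P(vx)$ for some selfadjoint contraction $\tilde v$. Otherwise, take a sequence of counterexamples with $\eta\to0$, pad the matrices with zeros to make them square, and form the ultraproduct of the corresponding algebras $\Mat_{k_n}(\M_n)$. Lemma~\ref{exact} and Kaplansky's theorem give a contradiction.

For general $v$, apply this to $\left(\begin{smallmatrix}0&v\\v^*&0\end{smallmatrix}\right)$ and $x'\oplus x$, and take the upper right corner. To get~\eqref{commute}, choose $\tilde v$ for the matrix obtained by writing $x$ and $P(xb)$ side by side. Then $P(vxb)\approx\tilde vxb\approx P(vx)b$.
\end{proof}

For a matrix $a$ over $X$ with $\|a\|_p=1$, we put
\[
J_ax=x|a|^{\frac p2-1}.
\]
This is a contraction from $L^p$ to $L^2$, defined on matrices with as many columns as $a$. The first part of the next lemma is an approximate form of the tangent orthogonality used in~\cite{Arh}.

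\begin{lem}\label{tangent}
Let $J=J_a$, let $x$ be a bounded matrix over $X$, and let $y$ be a bounded matrix over $L^p$ of the same size.
\begin{enumerate}
\item[\rm1)] $\|JPy\|_2\le\|Jy\|_2+o(1)$ and $\ip{Jx}{J(y-Py)}\approx0$.
\item[\rm2)] For every $\tau>0$ there is a matrix $v$ over $\M$ with $\|v\|\le K(\tau)$ and $\|Jx-JP(va)\|_2\le\tau+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Write $ty$ underneath $a$. By uniform smoothness of $L^{p/2}$, the squared norm of the resulting matrix is
\[
\big\||a|^2+t^2|y|^2\big\|_{p/2}=1+t^2\big(\|Jy\|_2^2+\rho(t)\big),
\]
where $\rho(t)\to0$ uniformly as $t\to0$. Apply $P$ to this matrix, and let $\eta\to0$ and then $t\to0$. This gives the first assertion. It implies
\[
\|Jx\|_2\le\|Jx+sJ(y-Py)\|_2+o(1)\qquad\text{for all complex }|s|\le1,
\]
and the second assertion follows.

2) Let $\|x\|_p\le1$. By the Hahn--Banach theorem and~\eqref{lines}, the distance from $Jx$ to $\{J(va)\mid\|v\|\le K\}$ equals
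\[
\sup_{\|\zeta\|_2\le1}\Big(\re\ip{Jx}\zeta-K\big\|\zeta|a|^{\frac p2}\big\|_1\Big)\le\sup_{s\ge0}\big(s^{1-\frac2p}-Ks\big).
\]
This tends to zero as $K\to\infty$. It remains to apply~1) to $y=x-va$.
\end{proof}

\section{The column space of an atom}\label{s3}

\subsection{Statement of the result}

In this section, $a$ is an atom, $J=J_a$, and $h=Ja$. Note that $h^*h=|a|^p$.

\begin{prop}\label{column}
There is a subspace $C\subset JX$ such that the orthogonal projection $\Pi$ of $L^2$ onto $C$ has the following properties.
\begin{enumerate}
\item[\rm1)] $JPx\approx\Pi Jx$ for all bounded columns $x$ over $L^p$, of any length. In particular, $\Pi h\approx h$.
\item[\rm2)] For each unit vector $\xi\in C$ there is $y\in X$ with $\xi\approx Jy$ and $y^*y\approx a^*a$.
\item[\rm3)] $\zeta^*\xi\approx\ip\xi\zeta|a|^p$ for bounded $\xi,\zeta\in C$.
\end{enumerate}
\end{prop}

\subsection{Long columns}

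\begin{lem}\label{flat}
For each bounded column $x$ over $X$ there is a column $y$ over $X$ with $Jy\approx Jx$ and $y^*y\approx\|Jx\|_2^2\,a^*a$. In particular, $\|y\|_p\approx\|Jx\|_2$.
\end{lem}

\begin{proof}
Fix $\tau>0$, take the column $v$ from Lemma~\ref{tangent}, and put $y=P(va)$. Lemma~\ref{local} gives a bounded column $\tilde v$ with $\tilde va\approx y$ and $\tilde v^*y\approx P(v^*y)$. Then
\[
y^*y\approx a^*\tilde v^*y\approx a^*P(v^*y)\approx a^*P(v^*\tilde va)\approx\lambda a^*a
\]
for some scalar $\lambda$, since $v^*\tilde v\in\M$ and $a$ is an atom. Pairing with $|a|^{p-2}$ gives $\lambda\approx\|Jy\|_2^2$. Finally, let $\tau$ tend to zero sufficiently slowly with $\eta$.
\end{proof}

For $\xi\in L^2$, put
\[
\|\xi\|_*=\max\{|\ip\xi{Jc}|\mid c\in X,\ \|c\|_p\le1\}\le\|\xi\|_2 .
\]
Choose $c(\xi)\in X$, positively homogeneous in $\xi$, with $\|c(\xi)\|_p=\|\xi\|_*$ and $\ip\xi{Jc(\xi)}=\|\xi\|_*^2$. Then
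\begin{equation}\label{pyth}
\|\xi-Jc(\xi)\|_2^2\le\|\xi\|_2^2-\|\xi\|_*^2 .
\end{equation}
By Lemma~\ref{flat}, for bounded $x\in X$ and bounded $\xi$,
\begin{equation}\label{star}
|\ip\xi{Jx}|\le\|\xi\|_*\|Jx\|_2+o(1),\qquad\|Jx\|_*\approx\|Jx\|_2 .
\end{equation}
Apply the first inequality to a unit vector $\xi$ and $x=c(\xi)+sc'$, where $c'$ is in the unit ball of $X$ and $0<s<1$. Estimating the product by half the sum of squares, we get $\re\ip{\xi-Jc(\xi)}{Jc'}\le s/2+o(1)/s$. Hence
\begin{equation}\label{residual}
\|\xi-Jc(\xi)\|_*\le o(1)\|\xi\|_2 .
\end{equation}

\begin{lem}\label{halving}
For every bounded column $x=(x_i)$ over $X$, we have $\sum_i\|Jx_i-Jc(Jx_i)\|_2^2\approx0$.
\end{lem}

\begin{proof}
Let $\gamma_m$ be the supremum of $\sum_i\big(\|Jx_i\|_2^2-\|Jx_i\|_*^2\big)$ over columns $x$ over $X$ of length $m$ with $\|x\|_p\le1$. This quantity does not decrease with $m$. By~\eqref{pyth}, it suffices to prove $\sup_m\gamma_m\approx0$. Fix $0<\tau<\frac14$. For small $\eta$, we have $\gamma_1\le\tau$ by~\eqref{star}.

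Suppose that a column $x$ of length $2m$ witnesses $\gamma_{2m}>\tau$. Put $x_i'=x_i-c(Jx_i)$. Since $\sum\|c(Jx_i)\|_p^2\le\|Jx\|_2^2-\tau$, we have $\|x'\|_p\le2$ and $\|Jx'\|_2\ge\tau/2$. Also, $\sum\|Jx'_i\|_*^2\approx0$ by~\eqref{residual}. Apply Lemma~\ref{flat} to $x'$ and normalize. We obtain a column $y$ over $X$ with
\[
\|y\|_p=1,\qquad\|Jy\|_2\approx1,\qquad\sum\nolimits_i\|Jy_i\|_*^2\approx0 .
\]
One of the two halves of $y$ shows that $\gamma_m\ge\frac12-o(1)$. Thus, for $\eta$ small in terms of $\tau$ alone, $\gamma_{2m}>\tau$ implies $\gamma_m>\tau$. By induction, $\gamma_m\le\tau$ for all $m$.
\end{proof}

\subsection{Linearization}

\begin{proof}[Proof of Proposition~\textup{\ref{column}}]
We first show that $\|\cdot\|_*^2$ is close to a Hermitian form on the finite dimensional Hilbert space $JX$. Let $(\xi_i)$ and $(\zeta_j)$ be finite families in $JX$ with
\[
\sum\nolimits_i|\ip\cdot{\xi_i}|^2=\sum\nolimits_j|\ip\cdot{\zeta_j}|^2,\qquad\sum\nolimits_i\|\xi_i\|_2^2=1 .
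\]
After padding with zeros, these families are columns related by a scalar unitary matrix: $\zeta=U\xi$. Put $s=\sum\|\xi_i\|_*^2$ and $s'=\sum\|\zeta_j\|_*^2$. The column $x=U(c(\xi_i))_i$ satisfies $\|x\|_p^2\le s$, so $\sum\|c(Jx_j)\|_p^2\le s$. By Lemma~\ref{halving},
\[
s=\ip\zeta{Jx}\le\sum\nolimits_j|\ip{\zeta_j}{Jc(Jx_j)}|+o(1)\le\sqrt{ss'}+o(1).
\]
By symmetry, $s\approx s'$.

By Carath\'eodory's theorem, the same conclusion holds for any two probability measures on the unit sphere of $JX$ that give equal integrals to all Hermitian forms. The Hahn--Banach theorem in the space of continuous functions on the sphere now provides a selfadjoint operator $A$ on $JX$ with $\ip{A\xi}\xi\approx\|\xi\|_*^2$ for unit $\xi$. In particular, $-o(1)\le A\le1+o(1)$.

For a unit vector $\xi\in JX$, put $\zeta=Jc(\xi)$. By~\eqref{star} and~\eqref{residual}, $\ip{A\zeta}\zeta\approx\|\zeta\|_2^2$ and $\ip{A(\xi-\zeta)}{\xi-\zeta}\approx0$. Hence $A\zeta\approx\zeta$ and $A\xi\approx\zeta$. Therefore $A^2\approx A$. Let $C$ be the spectral subspace of $A$ for $(\frac12,\infty)$. Then
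\begin{equation}\label{Pi}
\|\Pi\xi-Jc(\xi)\|_2\le o(1)\|\xi\|_2,\qquad\xi\in JX .
\end{equation}

Assertion~2) follows from~\eqref{Pi} and Lemma~\ref{flat}. It gives $\xi^*\xi\approx|a|^p$ for unit $\xi\in C$, and~3) follows by polarization.

For~1), Lemma~\ref{halving} and~\eqref{Pi} give $JPx\approx\Pi JPx$. A unit column $\zeta$ over $C$ satisfies $\zeta\approx J(c(\zeta_i))_i$, and the column $(c(\zeta_i))_i$ has norm at most one. By Lemma~\ref{tangent}, $\ip\zeta{J(x-Px)}\approx0$. Thus $\Pi J(x-Px)\approx0$.
\end{proof}

\section{Proof of Proposition~\ref{model}}\label{s4}

We may assume that $\eta$ is small. Let $J_\beta,h_\beta,C_\beta,\Pi_\beta$ be the objects attached to $a_\beta$ in Section~\ref{s3}, and let $\sigma_\beta=|a_\beta|^p$.

\subsection{Pairs of atoms}

\begin{lem}\label{orth}
If $\beta\ne\gamma$ and $\xi\in C_\gamma$ is a unit vector, then $h_\beta^*\xi\approx0$.
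\end{lem}

\begin{proof}
Assume the contrary and pass to an ultraproduct. The atoms $a_\beta$ and $a_\gamma$ become $0$-atoms $a$ and $a'$; the defining property extends from $\mathcal A$ to $\M_{\mathcal U}$ by density. By Proposition~\ref{column}, there is $y_0\in X$ with $|y_0|=|a'|$ and $s_l(a)y_0\ne0$. Let $y$ be the normalization of $s_l(a)y_0$. It belongs to $X$ by Lemma~\ref{exact}.

Since $s_r(y)\le s_r(a')$, the vector $y$ is a limit of vectors $va'$, and hence of vectors $P(va')$. Furthermore,
\[
|P(va')|^2=a'^*P(\tilde v^*\tilde va')\in\C a'^*a' .
\]
So $|y|=|a'|$. The mirror argument, with $s_l(y)\le s_l(a)$, gives $|y^*|=|a^*|$. The representatives of $y$ show that the original atoms are linked for $\mathcal U$-most indices, a contradiction.
\end{proof}

\begin{lem}\label{pair}
For all $\beta,\gamma$, and $b\in\M$,
\[
\big\|\Pi_\gamma(h_\beta b)-\delta_{\beta\gamma}\ip{h_\beta b}{h_\beta}h_\beta\big\|_2\le o(1)\big(\|h_\beta b\|_2+\|h_\gamma b^*\|_2\big).
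\]
\end{lem}

\begin{proof}
Since $\Pi_\beta h_\beta\approx h_\beta$, it suffices to estimate $\ip{h_\beta b}\xi$ for unit vectors $\xi\in C_\gamma$, with $\xi\perp h_\beta$ if $\gamma=\beta$. In both cases $h_\beta^*\xi\approx0$, by Lemma~\ref{orth} or Proposition~\ref{column}. By~\eqref{PS} and the polar decomposition, $\xi\approx\xi'=wh_\gamma$ for a contraction $w$.

We have $\tr(|h_\beta^*||\xi'^*|)\le\|h_\beta^*\xi'\|_1\approx0$. So~\eqref{PS} shows that $h_\beta h_\beta^*-\xi'\xi'^*$ has $L^1$ norm $2-o(1)$. The support $e$ of its positive part therefore satisfies $(1-e)h_\beta\approx0$ and $e\xi'\approx0$. Now
\[
\ip{h_\beta b}\xi=\ip{h_\beta b}{\xi-\xi'+e\xi'}+\ip{(1-e)h_\beta}{wh_\gamma b^*},
\]
which gives the estimate.
\end{proof}

\subsection{Long rows}

A \emph{labelled row} is a row $\zeta=(\zeta_1,\dots,\zeta_m)$ together with labels $\beta(i)$ such that $\zeta_i\in C_{\beta(i)}$. We write $a_i$ for $a_{\beta(i)}$, and similarly $J_i,h_i,\Pi_i,\sigma_i$. A \emph{lift} of $\zeta$ is a row $r$ over $X$ with $\Pi_iJ_ir_i=\zeta_i$ for all $i$. Lifts exist because $C_\beta\subset J_\beta X$.

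A \emph{frame} is a labelled row $(\alpha_if_i)$, where $\alpha_i>0$, $\sum\alpha_i^p=1$, and the vectors $f_i$ with any given label are orthonormal. With a frame we associate
\[
x_0=\diag(\alpha_ia_i),\qquad h_0=J_{x_0}x_0=\diag(\alpha_i^{p/2}h_i),\qquad\xi=(\alpha_1^{p/2}f_1,\dots,\alpha_m^{p/2}f_m).
\]

\begin{lem}\label{gram}
If a frame has a lift of norm at most $4$, then $\xi\approx wh_0$ for some contractive row $w$ over $\M$.
\end{lem}

\begin{proof}
By~\eqref{PS} and the polar decomposition, it suffices to show that $\xi^*\xi\approx h_0^*h_0$. Let $\mathcal S$ be the space of matrices $(\lambda_{ij}\sigma_i)$, where the scalars $\lambda_{ij}$ vanish unless $\beta(i)=\beta(j)$. The map
\[
(g_{ij})\mapsto\big(\delta_{\beta(i)\beta(j)}\tr(g_{ij})\sigma_i\big)
\]
is a contractive projection of $L^1$ onto $\mathcal S$, and it sends $\xi^*\xi$ to $h_0^*h_0$. So we only need to prove $\dist(\xi^*\xi,\mathcal S)\approx0$.

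Order the indices so that $\alpha_1\le\dots\le\alpha_m$. Put $d=|x_0|^{p/2-1}$ and $J=J_{x_0}$. Let $z$ be any bounded matrix over $X$ with columns $z^{(1)},\dots,z^{(m)}$. Proposition~\ref{column}, H\"older's inequality, and~\eqref{groups} give
\begin{equation}\label{entries}
\sum_{i,j}\|(1-\Pi_j)(Jz)_{ij}\|_2^2\le o(1)\sum_j\alpha_j^{p-2}\|z^{(j)}\|_p^2=o(1).
\end{equation}
In particular, the given lift $r$ satisfies $Jr\approx\xi$.

Fix $\tau>0$. By Lemma~\ref{tangent}, there is a bounded row $v$ such that $y=P(vx_0)$ satisfies $\|Jy-\xi\|_2\le\tau+o(1)$. Since $\tau$ is arbitrary, it suffices to show that $g=(Jy)^*Jy=d\,y^*y\,d$ is within $o(1)$ of $\mathcal S$. Since $g$ is selfadjoint, it is enough to show this for $\Lambda g$, where $\Lambda$ is the upper or the strictly upper triangular truncation.

Put $z=P(v^*y)$. By Lemma~\ref{local}, $y^*y\approx x_0^*\tilde v^*y\approx x_0^*z$ in $L^{p/2}$. The map $\Lambda$ is bounded on $L^{p/2}$, and the matrices $d$ and $x_0$ are diagonal. Together with~\eqref{entries}, this yields
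\[
\Lambda g\approx h_0^*\Lambda(Jz)\approx h_0^*\zeta,\qquad\text{where }\zeta_{ij}=\Pi_j\big((\Lambda Jz)_{ij}\big).
\]
The matrix $\zeta$ is upper triangular and bounded in $L^2$. For a contraction $b\in\Mat_m(\M)$,
\[
\ip{h_0^*\zeta}b=\sum_{i\le j}\alpha_i^{p/2}\ip{\zeta_{ij}}{\Pi_j(h_ib_{ij})}.
\]
We replace $\Pi_j(h_ib_{ij})$ by $\delta_{\beta(i)\beta(j)}\ip{h_ib_{ij}}{h_i}h_i$. By Lemma~\ref{pair} and the Cauchy--Schwarz inequality, the error is $o(1)$, because the ordering of the weights gives
\[
\sum_{i\le j}\alpha_i^p\big(\|h_ib_{ij}\|_2^2+\|h_jb_{ij}^*\|_2^2\big)\le\|h_0b\|_2^2+\|h_0b^*\|_2^2\le2 .
\]
The new sum equals $\ip{(\lambda_{ij}\sigma_i)}b$, where $\lambda_{ij}=\delta_{\beta(i)\beta(j)}\alpha_i^{p/2}\ip{\zeta_{ij}}{h_i}$ does not depend on $b$. Taking the supremum over $b$ finishes the proof.
\end{proof}

\begin{lem}\label{lift}
If $\eta$ is sufficiently small, every frame has a lift of norm at most $2$.
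\end{lem}

\begin{proof}
The entries of a labelled row $\zeta$ that carry the label $\beta$ define an operator $\zeta^\beta$ from a Euclidean space to $C_\beta$. Put $\tn\zeta^p=\sum_\beta\|\zeta^\beta\|_{S^p}^p$. A labelled row with $\tn\zeta=1$ becomes a frame after right multiplication by a label preserving scalar unitary and deletion of zero entries. The same diagonalization and~\eqref{groups} show that for all linear maps $\Theta_\beta\colon L^p\to C_\beta$ and all rows $x$,
\begin{equation}\label{theta}
\tn{(\Theta_{\beta(i)}x_i)_i}\le\max_\beta\|\Theta_\beta\|\,\|x\|_p .
\end{equation}

Let $L_m<\infty$ be the least constant such that every labelled row $\zeta$ of length at most $m$ has a lift of norm at most $L_m\tn\zeta$. Splitting a row in two gives $L_{2m}\le2L_m$. By~\eqref{Pi}, $L_1\le1+o(1)L_1$, so $L_1\le2$. It therefore suffices to prove that $L_m\le4$ implies $L_m\le2$.

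Let $L_m\le4$, and let $\zeta=(\alpha_if_i)$ be a frame of length at most $m$. Take $w$ from Lemma~\ref{gram} and put $r=P(wx_0)$, so that $\|r\|_p\le1+\eta$. We have
\[
\Pi_iJ_ir_i-\zeta_i=\Pi_iJ_i(P-1)(wx_0)_i+\alpha_ig_i,\qquad g_i=\Pi_i(w_ih_i)-f_i .
\]
The first terms form a labelled row of norm $o(1)$, by~\eqref{theta} and Proposition~\ref{column}. The operators $g^\beta$ have operator norm at most $2$, since $w$ is a contraction. Hence, by the second inequality in~\eqref{lines},
\[
\tn{(\alpha_ig_i)_i}^p\le2^{p-2}\sum\nolimits_i\alpha_i^p\|g_i\|_2^2\le2^{p-2}\|wh_0-\xi\|_2^2=o(1).
\]
Thus $r$ lifts a labelled row at distance $o(1)$ from $\zeta$. Lifting the difference, we get $L_m\le1+\eta+o(1)L_m\le2$.
\end{proof}

\subsection{The construction of $E$}

Fix orthonormal bases in the spaces $C_\beta$, and let $k=\sum\dim C_\beta$. A contractive row $V_0\in\Mat_{1,k}(\M)$ defines linear maps $V_\beta\colon C_\beta\to\M$, which send the basis vectors to the corresponding entries. For a frame, consider
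\[
\sum\nolimits_i\alpha_i^p\re\ip{V_{\beta(i)}(f_i)h_i}{f_i}.
\]
This expression is affine and weak$^*$ continuous in $V_0$. It depends on the frame only through the block diagonal density matrix $\sum\alpha_i^p\ip\cdot{f_i}f_i$ on $\bigoplus C_\beta$, and this dependence is affine. By Lemmas~\ref{gram} and~\ref{lift}, for every such density matrix some $V_0$ makes the expression at least $1-o(1)$. By the minimax theorem, one $V_0$ does so for all density matrices. (The minimax theorem is used similarly in~\cite{KSW}.) Thus
\begin{equation}\label{V}
\|V_\beta(f)h_\beta-f\|_2\le o(1)\|f\|_2\qquad\text{for all }\beta\text{ and }f\in C_\beta .
\end{equation}
The mirror construction gives row spaces $R_\beta\subset L^2$, a contractive column $W_0\in\Mat_{l,1}(\M)$, and linear maps $W_\beta\colon R_\beta\to\M$ with $h_\beta W_\beta(g)\approx g$ for bounded $g\in R_\beta$. Put
\[
V=\begin{pmatrix}V_0\\(1-V_0^*V_0)^{1/2}\end{pmatrix},\qquad W=\big(W_0\ \ (1-W_0W_0^*)^{1/2}\big),
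\]
padded with zeros up to the size $\nu=1+\max(k,l)$. Let $E$ be the standard projection given by $V$, $W$, and the $a_\beta$, with blocks of size $\dim C_\beta\times\dim R_\beta$. Its range $Z$ has dimension at least $n$.

\begin{proof}[Proof of Proposition~\textup{\ref{model}}]
1) Let $z$ be a matrix over $Z$ of norm one. Use the singular value decomposition of its scalar coefficient matrix in each block. This gives singular values $\alpha_i$ with labels $\beta(i)$, columns $f_i$ over $C_{\beta(i)}$, and rows $g_i$ over $R_{\beta(i)}$, orthonormal within each label. Accordingly,
\[
z=\hat v\,x_0\,\hat b,\qquad x_0=\diag(\alpha_ia_i),\qquad\hat v^*\hat v=1,\qquad\hat b\hat b^*=1 .
\]
Let $v$ and $b$ be the parts of $\hat v$ and $\hat b$ that come from $V_0$ and $W_0$. They are contractions. The $i$th column of $v$ is $v_i=V_{\beta(i)}(f_i)$, and the $i$th row of $b$ is $W_{\beta(i)}(g_i)$. As before, put $h_0=J_{x_0}x_0$.

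By~\eqref{V}, $v_ih_i\approx f_i$. Hence $\|(\hat v-v)h_0\|_2^2=1-\|vh_0\|_2^2\approx0$, and $\hat vx_0\approx vx_0$ by~\eqref{lines}. Together with the mirror statement, this gives
\begin{equation}\label{corner}
z\approx vx_0b .
\end{equation}
The matrix $y=v\Nop_p(x_0)$ has norm at most one in $L^q$, and $\ip{vx_0}y=\|vh_0\|_2^2\approx1$. By Proposition~\ref{column},
\[
\ip{P(vx_0)}y=\sum\nolimits_i\alpha_i^p\ip{J_iP(v_ia_i)}{v_ih_i}\approx\sum\nolimits_i\alpha_i^p\ip{\Pi_i(v_ih_i)}{v_ih_i}\approx1 .
\]
Now~\eqref{one} gives $P(vx_0)\approx vx_0$. Similarly, $P(x_0b)\approx x_0b$. By~\eqref{commute} and~\eqref{corner}, $Pz\approx z$. This proves $\|PE-E\|_{\cb}\approx0$.

Moreover, $\ip z{P^*\Nop_p(z)}\approx1$, so $P^*\Nop_p(z)\approx\Nop_p(z)$ by~\eqref{one}. Every unit matrix over the range of $E^*$ has the form $\Nop_p(z)$. Thus $\|P^*E^*-E^*\|_{\cb}\approx0$.

2) Let $f$ and $g$ be the orthogonal projections of $h_\beta$ onto $C_\beta$ and $R_\beta$. Then $V_\beta(f)h_\beta\approx h_\beta\approx h_\beta W_\beta(g)$. By~\eqref{lines}, $a_\beta\approx V_\beta(f)a_\beta W_\beta(g)$. By~\eqref{corner}, this vector is within $o(1)$ of $Z$.

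3) Let $z\in Z$ be a unit vector, so that $v$ above is a row. By~\eqref{corner} and symmetry, it suffices to consider $P(uvx_0b)$ for a contraction $u\in\M$. By Lemma~\ref{local}, $P(uvx_0)\approx\tilde vx_0$ for a contractive row $\tilde v$, and $P(uvx_0b)\approx\tilde vx_0b$.

Put $\zeta_i=\Pi_i(uv_ih_i)$ and $v'=(V_{\beta(i)}(\zeta_i))_i$. The operators $\zeta^\beta$ are contractions, so $v'$ is a contraction. By Proposition~\ref{column} and~\eqref{V},
\[
\tilde vh_0\approx J_{x_0}P(uvx_0)\approx(\alpha_i^{p/2}\zeta_i)_i\approx v'h_0 .
\]
By~\eqref{lines}, $\tilde vx_0b\approx v'x_0b$. The last vector is the upper left entry of an element of the unit ball of $Z$. By~\eqref{corner}, it is within $o(1)$ of that element.
\end{proof}

\section{Proof of Proposition~\ref{atoms}}\label{s5}

We need projections that almost commute with a state. Results of this kind go back to Connes and St\o rmer~\cite{CS}. We include a proof of the version we use.

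\begin{lem}\label{partition}
Let $\phi$ be a faithful normal state on a von Neumann algebra $\NN$, and let $\xi=\phi^{1/2}\in L^2(\NN)$. Let $0<\theta<1$, and suppose that $\phi(e)\le\theta$ for every minimal projection $e$. Then for each $\gamma>0$ there is a finite partition of unity into projections $e$ with $\theta\le\phi(e)\le3\theta$ and $\|[e,\xi]\|_2\le\gamma$.
\end{lem}

\begin{proof}
Assume first that $\NN$ has no minimal projections, and let $\gamma\le\frac18$. We claim that there is a projection $f$ with
\begin{equation}\label{cheeger}
0<\phi(f)\le\tfrac12,\qquad\|[f,\xi]\|_2^2\le\gamma\phi(f).
\end{equation}
Suppose there is none. For selfadjoint $t\in\NN$, consider the symmetric probability measure $\mu(A\times B)=\tr\big(1_A(t)\xi1_B(t)\xi\big)$ on $\mathbb R^2$. Its marginals are the distribution of $t$, and
\[
\|[1_A(t),\xi]\|_2^2=2\mu(A\times A^c),\qquad\|[t,\xi]\|_2^2=\int(s-s')^2\,d\mu(s,s') .
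\]
Cheeger's inequality~\cite{LS} gives $\|[t,\xi]\|_2\ge c\|t\xi-\phi(t)\xi\|_2$ with $c=c(\gamma)>0$. The squares of both sides are additive over real and imaginary parts, so this holds for all $t\in\NN$.

Let $\Delta$ be the modular operator. We have $\xi t=\Delta^{1/2}t\xi$, and $\NN\xi$ is a core for $\Delta^{1/2}$. Hence the spectral subspace of $\log\Delta$ for some interval $(-\rho,\rho)$ is $\C\xi$. Since $\NN\ne\C$, there is $t\ne0$ whose modular spectrum lies in a closed interval $I\not\ni0$ of length less than $\rho$. The modular spectra of $t^*t$ and $tt^*$ lie in $I-I$, so both elements are scalars, necessarily equal. Then $\|t\xi\|_2=\|\Delta^{1/2}t\xi\|_2$, which contradicts $0\notin I$. This proves~\eqref{cheeger}.

By Zorn's lemma, choose a maximal projection $e$ with $\phi(e)\le\frac34$ and $\|[e,\xi]\|_2^2\le\gamma\phi(e)$. Then $\phi(e)\ge\frac14$. Otherwise, apply~\eqref{cheeger} in the corner of $1-e$ to the normalization of $\xi_1=(1-e)\xi(1-e)$. The resulting projection $f$ satisfies
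\[
\|[e+f,\xi]\|_2^2\le\|[e,\xi]\|_2^2+\|[f,\xi_1]\|_2^2\le\gamma\phi(e+f),\qquad
\phi(e+f)\le\tfrac12(1+\phi(e))+\gamma\le\tfrac34,
\]
contrary to maximality.

Repeat this splitting for $e\xi e$ and $(1-e)\xi(1-e)$, and so on for $k$ rounds. We get a partition $(e_j)$ with $\|e_j\xi e_j\|_2^2\le(3/4)^k$ and $\|\xi-\sum e_j\xi e_j\|_2\le k\sqrt\gamma$. Choosing $k$ large and then $\gamma$ small, we make all the masses $\phi(e_j)$ and the last norm as small as we please.

In general, we apply this to the diffuse summand of $\NN$. On the atomic summand, we diagonalize $\phi$ and merge the tail into one projection. We obtain a finite partition into pieces of mass at most $\theta$ such that every sum of pieces almost commutes with $\xi$. It remains to group the pieces greedily.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{atoms}}]
Since $p>2$, we can choose $\theta\in(0,1)$ with $10(3\theta)^{1/2}<\theta^{1/p}$. Put $\kappa=\theta/2$. Suppose that the assertion fails for some $\eta$, and take an ultraproduct of counterexamples with $\|P_n\|_{\cb}\to1$. We get a projection $P$ as in Lemma~\ref{exact}, a unit vector $x\in X$, and a normal state $\psi$. By Kaplansky's theorem,~\eqref{hyper} holds for all contractions in $\M_{\mathcal U}$. The state $\phi=\phi_x$ is faithful on $\NN=s_l(x)\LL s_l(x)$.

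We claim that $\NN$ has a minimal projection $e$ with $\phi(e)>\theta$. Otherwise, apply Lemma~\ref{partition} and choose a piece $e$ with $\psi(e)\le\phi(e)$. Let $u=1-2e$ and $g=|x^*|$. By Lemma~\ref{exact}, for every contraction $v\in\M_{\mathcal U}$,
\[
|\phi(uvu)-\phi(v)|=|\phi(u\tilde vu)-\phi(\tilde v)|\le8\gamma .
\]
By~\eqref{PS}, $\|ugu-g\|_p^p\le8\gamma$. So $g_1=\frac12(g+ugu)$, which commutes with $e$, tends to $g$ as $\gamma\to0$. We have
\[
\|ex\|_p^p\ge\|ege\|_p^p=\tr(eg_1^p)\ge\theta-\|g_1^p-g^p\|_1 .
\]
Since $ex\in X$, inequality~\eqref{hyper} gives $\theta^{1/p}\le5(3\theta)^{1/2}+\kappa$ in the limit. This contradicts the choice of $\theta$ and proves the claim.

Put $a=ex$. Then $\|a\|_p\ge\phi(e)>2\kappa$. For each $v$, we have $e\tilde ve=\lambda(v)e$ with a scalar $\lambda(v)$, so $a^*P(va)=\lambda(v)a^*a$. Furthermore, every $y\in eX$ satisfies $\phi_y(v)=\lambda(v)\|y\|_p^p$ by Lemma~\ref{exact}. Hence $yy^*\in\C aa^*$, and $ya^*\in\C aa^*$ by polarization. This applies to $y=P(av)=eP(av)$. So $a$ is a multiple of a $0$-atom.

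Finally, approximate $e$ strongly by a contraction $(v_n)\in\mathcal A$. For $\mathcal U$-most $n$, the vector $P_n(v_nx_n)$ has norm at least $\kappa$ and is a multiple of an $\eta$-atom. This is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{s6}

\subsection{Proof of Theorem~\ref{main}}

We take $\eta$ so small that all the terms $o(1)$ below are small compared with $\delta$, $\kappa$, and $1$. Then we take $\eps\le\eta$ so small that Proposition~\ref{atoms} applies.

By Proposition~\ref{model}, a family of pairwise unlinked $\eta$-atoms has at most $\dim X$ members, because $P$ is injective on $Z$. Choose such a family $a_1,\dots,a_n$ with $n$ maximal, and let $E$ be the corresponding projection ($E=0$ if $n=0$). The map $G=EP|_Z$ is within $o(1)$ of the identity of $Z$ in the completely bounded norm. Hence
\[
E'=PG^{-1}EP
\]
is a projection with $E'=PE'=E'P$, $EE'=EP$, and $\|E'-E\|_{\cb}=o(1)$. Thus $D=P-E'$ is a projection on $L^p(\M)$ with range $X'=X\cap\ker E$ and $\|D\|_{\cb}\le3$. It suffices to prove $X'=0$. Assume the contrary.

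\paragraph{The space $X'$ is almost invariant.} We claim that
\begin{equation}\label{kernel}
EP(vx)\approx0\qquad\text{for unit vectors }x\in X'\text{ and contractions }v\in\M .
\end{equation}
Indeed, take an ultraproduct with $\eta\to0$. By Proposition~\ref{model}, $E$ becomes a contractive projection whose range lies in $X$ and is invariant under all maps $z\mapsto P(vz)$, hence under $\LL$. By Lemma~\ref{exact}, $EP(vx)=E(\tilde vx)=\tilde vEx=0$.

\paragraph{A change of density.} Let $B$ be the positive part of the unit ball of $L^{p/(p-2)}$. For $w\in B$ and every column $(x_i)$ over $L^p$,
\[
\sum\nolimits_i\tr\big(w|Dx_i|^2\big)\le9\Big\|\sum\nolimits_i|x_i|^2\Big\|_{p/2}=9\max_{w'\in B}\sum\nolimits_i\tr\big(w'|x_i|^2\big).
\]
By the minimax theorem, there is one $w'\in B$ with $\tr(w|Dx|^2)\le9\tr(w'|x|^2)$ for all $x\in L^p$. We iterate this in the manner of Rubio de Francia. Choose $w_0\in B$ whose support dominates the right supports of all elements of $X$, put $w_{j+1}=w_j'$, and let $w=\sum_{j\ge0}2^{-j}w_j$. The seminorm $\|x\|_w=\|xw^{1/2}\|_2$ is a norm on $X$, and
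\[
\|Dx\|_w^2\le18\|x\|_w^2,\qquad x\in L^p .
\]

\paragraph{A new atom.} Let $x$ minimize $\|x\|_w$ over the unit sphere of the finite dimensional space $X'\subset L^p$. Define a normal state by $\psi(v)=\ip{vxw^{1/2}}{xw^{1/2}}/\|x\|_w^2$. Since $D(vx)\in X'$, minimality gives
\[
\|D(vx)\|_p\le\frac{\|D(vx)\|_w}{\|x\|_w}\le5\frac{\|vx\|_w}{\|x\|_w}=5\,\psi(v^*v)^{1/2}.
\]
By~\eqref{kernel}, $P(vx)=D(vx)+E'P(vx)\approx D(vx)$ for contractions $v$. So~\eqref{hyper} holds. Proposition~\ref{atoms} provides an $\eta$-atom $a=P(vx)/\|P(vx)\|_p$, and $\|Ea\|_p\le o(1)/\kappa\le\frac1{10}$ by~\eqref{kernel}. Since $\|1-E\|\le2$, we get $\dist(a,Z)\ge\frac9{20}$.

By the maximality of $n$, the atom $a$ is linked to some $a_\beta$. By symmetry, we may assume that there is a unit vector $y\in X$ with $|y^*|$ within $\frac1{10}$ of $|a_\beta^*|$ and $|y|$ within $\frac1{10}$ of $|a|$. The polar decompositions give contractions $b$ and $u$ with
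\[
\|y-a_\beta b\|_p\le\tfrac1{10},\qquad\|a-uy\|_p\le\tfrac1{10}.
\]
Thus $a$ is within $\frac15+o(1)$ of $P(uP(a_\beta b))$. By Proposition~\ref{model}, the latter vector is within $o(1)$ of $Z$. This contradicts $\dist(a,Z)\ge\frac9{20}$. Therefore $P=E'$ and $\|P-E\|_{\cb}\le\delta$.

For $p<2$, apply the result to $P^*$ and take adjoints.\qed

\subsection{Proof of Corollary~\ref{holder}}

The pairing between $X$ and $Y$ is nondegenerate. Let $P$ be the projection onto $X$ along the annihilator of $Y$, so that $Y$ is the range of $P^*$. For a matrix $f$ over $L^p$, choose a unit matrix $y$ over $Y$ that almost norms $Pf$. Then
\[
\|Pf\|_p\le(1+\eps)|\ip{Pf}y|=(1+\eps)|\ip fy|\le(1+\eps)\|f\|_p .
\]
Theorem~\ref{main} gives $E$ and the two estimates. Since $\|P-E\|<1$, the two ranks are equal. So $E|_X$ is a completely contractive bijection onto the range of $E$, and its inverse has completely bounded norm at most $(1-\delta)^{-1}$.\qed

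\subsection{Proof of Corollary~\ref{injective}}

Put $\eps_p=\eps(p,\frac14)$. For a standard projection $E$, define completely positive contractions
\[
\Phi\colon\M\to\bigoplus\nolimits_\beta\Mat_{k_\beta},\qquad\Psi\colon\bigoplus\nolimits_\beta\Mat_{k_\beta}\to\Mat_\nu(\M)
\]
as follows. The map $\Phi$ applies the state $\tr(\,\cdot\,|a_\beta^*|^p)$ to the entries of the $\beta$th diagonal block of $V^*vV$, and $\Psi(c)=V(c\otimes1)V^*$. Definition~\ref{standard} gives $E(vz)=\Psi\Phi(v)z$ for $z$ in the range of $E$. Hence, for a contractive matrix $v$ over $\M$ and a matrix $x$ over $L^p$,
\begin{equation}\label{nuclear}
\|vx-\Psi\Phi(v)x\|_p\le\|vx-E(vx)\|_p+2\|x-Ex\|_p .
\end{equation}

Let $P_i$ be the given net, and let $E_i$ be standard projections with $\|P_i-E_i\|_{\cb}\le\frac14$. For $E=E_i$, the upper limit of the right hand side of~\eqref{nuclear} is at most $\frac34\|x\|_p$.

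Let $\M\subset B(H)$. By Arveson's theorem, each $\Phi_i$ extends to a completely positive contraction on $B(H)$. Let $\Theta\colon B(H)\to\M$ be a pointwise weak$^*$ cluster point of the upper left entries of the maps $\Psi_i\Phi_i$. Then
\[
\|vx-\Theta(v)x\|_p\le\tfrac34\|v\|\,\|x\|_p
\]
for all matrices $v$ over $\M$ and $x$ over $L^p$. This means $\|\Theta|_\M-1\|_{\cb}\le\frac34$. So $(\Theta|_\M)^{-1}\Theta$ is a completely bounded projection of $B(H)$ onto $\M$. By the theorem of Christensen and Sinclair~\cite{ChS} and Pisier~\cite{Pisier}, a von Neumann algebra admitting such a projection is injective.\qed

\end{document}
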